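\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=3cm,right=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}

\title{Generic Birkhoff attractors for dissipative symplectic billiards without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Under mild dissipation, the Birkhoff attractor of a strongly convex symplectic billiard was known to be an indecomposable continuum with positive entropy for an open and $C^2$-dense set of centrally symmetric tables. We prove that $(a)$ the same conclusion holds on a $C^2$-open and $C^\infty$-dense set of \emph{all} strongly convex tables, for every position of the origin; $(b)$ the exceptional tables are not only the Radon ones: there are analytic tables without central symmetry whose Birkhoff attractor is a graph for all sufficiently mild dissipation.
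\end{abstract}

\section{Introduction}

The symplectic billiard of Albers and Tabachnikov \cite{AT} is played in a strictly convex domain $\Omega\subset\R^2$, bounded by a curve $\gamma$. Three boundary points are consecutive bounces if the chord from the first to the third is parallel to the tangent at the second. Baracco, Bernardi, Florio and Nardi \cite{BBFN} added dissipation to this rule. Given an origin $O\in\mathrm{int}\,\Omega$ and $\lambda\in(0,1)$, they require that
\[
(\gamma(t_2)-O)-\lambda(\gamma(t_0)-O)\quad\text{be parallel to}\quad\gamma'(t_1).
\]
This defines a twist map $T_\lambda$ of an annulus which multiplies areas by $\lambda$. The value $\lambda=1$ gives back the conservative map $T$.

Such a map has a smallest invariant continuum separating the annulus, its \emph{Birkhoff attractor} $\Lambda$ \cite{Bir,LC}. The top and the bottom of $\Lambda$ carry rotation numbers $\rho^+$ and $\rho^-$. When they differ, $\Lambda$ is an indecomposable continuum with positive topological entropy (Theorem \ref{known}).

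It is shown in \cite{BBFN} that, for a strongly convex table, $\Lambda$ is a graph when $\lambda$ is small. For $\lambda$ close to $1$, it is shown there that $\rho^+\ne\rho^-$ if an instability region of $T$ contains the zero section. This hypothesis is verified for tables with a point of zero curvature, and for an open and $C^2$-dense set of strongly convex tables which are \emph{centrally symmetric} about $O$. The symmetry is essential to that argument. It forces the invariant curves meeting the zero section to have rotation number $1/4$, and rational curves can be broken. For the dissipative version of the ordinary billiard \cite{BFL}, the rotation number $1/2$ plays the same role with no assumption on the table.

Our purpose is to remove the symmetry. For $2\le k\le\infty$, let $\B^k$ be the space of strongly convex $C^k$ tables with the $C^k$ topology, and let $\B^k_{\rm sym}$ be the subspace of centrally symmetric ones.

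\begin{theoremA}
There is an open set $\mathcal U\subset\B^2$ with the following properties.
\begin{itemize}
\item[$(a)$] For every $2\le k\le\infty$, the set $\mathcal U\cap\B^k$ is dense in $\B^k$, and $\mathcal U\cap\B^k_{\rm sym}$ is dense in $\B^k_{\rm sym}$.
\item[$(b)$] For every $\gamma\in\mathcal U$ there are a $C^2$-neighborhood of $\gamma$ and constants $\lambda_0<1$, $\delta_0>0$ such that
\[
|\rho^+-\rho^-|\ge\delta_0
\]
for every table in this neighborhood, every origin inside it and every $\lambda\in[\lambda_0,1)$. In particular, $\Lambda$ is an indecomposable continuum and $T_\lambda|_\Lambda$ has positive topological entropy.
\end{itemize}
\end{theoremA}

We refer to Theorems \ref{criterion} and \ref{density}. The set $\mathcal U$ is explicit (Definition \ref{balanced}). It contains every strongly convex table which satisfies the sufficient condition of \cite{BBFN}.

Some tables must be excluded: for a Radon table centered at $O$, the attractor is always the zero section \cite{BBFN}. One might hope that Radon tables are the only exceptions, or at least that all exceptions come from rational curves. Both hopes are false, as we show in Section \ref{examples}.

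\begin{theoremB}
For every Diophantine $\omega>1/4$ close enough to $1/4$, there is a real-analytic strongly convex table, not centrally symmetric, with an invariant curve of rotation number $\omega$ and zero flux. For every origin and all $\lambda$ close enough to $1$, its Birkhoff attractor is a Lipschitz graph.
\end{theoremB}

Theorem B also shows where the difficulty in Theorem A lies. The obstructing curve may be a KAM curve, which no $C^\infty$-small perturbation destroys. We must instead move its flux away from zero. We have only one function of one variable at our disposal, and the curve is a priori only Lipschitz. We treat separately the curves which are smooth (Section \ref{smooth}) and those which are smooth on no arc (Section \ref{rough}). In the second case, the roughness itself allows us to solve a cohomological equation, with any finite regularity and with no arithmetic condition.

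This step is a version, for billiard tables, of Ma\~n\'e's problem on generic minimizing measures \cite{Mane}. The closest result we know is that of Du, Su and Thieullen \cite{DST}. They solve the problem for potentials added to a twist map, with density in the $C^2$ topology. Near a hyperbolic Aubry set they obtain $C^\infty$ perturbations, by imitating a change of cohomology class with a potential. Section \ref{rough} pursues the same idea along a whole invariant curve, where there is no hyperbolicity. Generic properties of the conservative map $T$, including a Kupka--Smale theorem and positive entropy, are proved in \cite{BBG}; these do not exclude irrational curves.

Several other ingredients are classical. Section \ref{sec criterion} refines an argument of Le Calvez \cite{LC}, which was adapted to billiards in \cite{BFL,BBFN}. Section \ref{reduction} uses the bump perturbations of Mather \cite{Mather} and Ma\~n\'e \cite{Mane}. Lemma \ref{web} combines the linear algebra of planar webs \cite{PP} with the adjoint equation of control theory. Section \ref{examples} uses the Lagrangian scheme of \cite{LM}, in the spirit of dissipative KAM theory \cite{CCL,Mas}. We make no claim about density in the real-analytic topology, and we do not describe the attractors of all the tables outside $\mathcal U$.

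\section{Preliminaries}

\subsection{Birkhoff attractors of dissipative twist maps}

Let $\SS=\R/\Z$, and let $\mathscr C\subset\SS\times\R$ be the compact annulus between two continuous graphs. A \emph{dissipative twist map} is a $C^1$ embedding $f\colon\mathscr C\to\mathrm{int}\,\mathscr C$, homotopic to the inclusion, such that $0<\det Df<1$ and $\partial_s(p_1\circ f)\ne0$. Here $(t,s)$ are the coordinates and $p_1(t,s)=t$. We fix a lift $F$ of $f$ and use the following known facts.

\begin{theorem}\label{known}
\begin{itemize}
\item[$(a)$] Among the compact connected invariant sets separating the two boundaries of $\mathscr C$ there is a smallest one, the Birkhoff attractor $\Lambda$ \cite{Bir,LC}.
\item[$(b)$] Let $z^+(t)$ and $z^-(t)$ be the highest and the lowest point of the lift of $\Lambda$ above $t\in\R$. There are increasing maps $h^\pm\colon\R\to\R$, commuting with $t\mapsto t+1$, such that $F^{-1}(z^\pm(t))=z^\pm(h^\pm(t))$. By definition, $-\rho^\pm$ is the rotation number of $h^\pm$. See \cite{LC} and \cite[Section 6.1]{BFL}.
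\item[$(c)$] If $\rho^+\ne\rho^-$, then $\Lambda$ is an indecomposable continuum \cite{Cha} and $f|_\Lambda$ has positive topological entropy. For the latter see \cite[Theorems A and C]{PPS}, in the form recorded in \cite[Section 1]{BFL} and \cite[Section 5]{BBFN}.
\end{itemize}
\end{theorem}

\subsection{Dissipative symplectic billiards}

A \emph{table} in $\B^k$ is a $C^k$ embedding $\gamma\colon\SS\to\R^2$ with $\det(\gamma',\gamma'')>0$. It belongs to $\B^k_{\rm sym}$ if $\gamma(t+\frac12)=-\gamma(t)$. Up to translation and reparametrization, every centrally symmetric table has this form.

For $t\in\R$, let $t^*\in(t,t+1)$ be the other parameter with tangent parallel to $\gamma'(t)$. Put
\[
\Sigma=\{(t,t'):t\le t'\le t^*\},\qquad L(t,t')=\det(\gamma(t)-O,\gamma(t')-O).
\]
Subscripts on $L$ denote partial derivatives. We have $L_{12}>0$ in $\mathrm{int}\,\Sigma$. Changing $O$ adds to $L$ a term $f(t')-f(t)$ with $f$ periodic. For $\lambda\in(0,1]$, the billiard map is given on $\mathrm{int}\,\Sigma$ by
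\begin{equation}\label{law}
\hat T_\lambda(t_0,t_1)=(t_1,t_2)\quad\Longleftrightarrow\quad\lambda L_2(t_0,t_1)+L_1(t_1,t_2)=0 .
\end{equation}
In the coordinates $(t,s)=(t,-L_1(t,t'))$ it becomes the map $T_\lambda$, whose Jacobian is $\lambda$. The phase space is then $\{\psi_1(t)<s<\psi_2(t)\}$, with $\psi_1<0<\psi_2$. For $\lambda<\lambda'<1$, $T_\lambda$ is a dissipative twist map of $\{\lambda'\psi_1\le s\le\lambda'\psi_2\}$; see \cite[Section 2]{BBFN}.

We write $\hat T=\hat T_1$. Along an orbit of $\hat T$ we have $\gamma(t_2)-\gamma(t_0)=\kappa\gamma'(t_1)$ with $\kappa>0$. Hence
\begin{equation}\label{wpos}
L(t_0,t_1)+L(t_1,t_2)=\kappa\det(\gamma(t_1)-O,\gamma'(t_1))>0 .
\end{equation}

\subsection{Invariant curves}

An \emph{invariant curve} is an increasing homeomorphism $g$ of $\R$, commuting with $t\mapsto t+1$, whose graph lies in $\Sigma$ and which satisfies
\begin{equation}\label{inv}
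L_2(g^{-1}(t),t)+L_1(t,g(t))=0\qquad\text{for all }t .
\end{equation}
It is \emph{interior} if its graph avoids $\partial\Sigma$. We denote by $\rho(g)$ its rotation number and by
\[
c(g)=-\int_0^1L_1(t,g(t))\,dt
\]
its \emph{flux}, which is the mean of $s$ along the curve. None of this depends on $O$.

\begin{lemma}\label{calibration}
For every invariant curve $g$ there are $a\in\R$ and $u\in C^1(\R)$, with $u(t+1)=u(t)+c(g)$, such that
\[
H_g(t,t'):=a+u(t')-u(t)-L(t,t')
\]
vanishes on the graph of $g$ and is positive elsewhere in $\Sigma$. If $g$ is interior, then $g$ is bi-Lipschitz, and $H_g$ lies between two positive multiples of $|t'-g(t)|^2$.
\end{lemma}

\begin{proof}
Let $u'(t)=-L_1(t,g(t))$. By \eqref{inv}, $dH_g$ vanishes on the graph, which is rectifiable. So we can choose $a$ such that $H_g=0$ there. Moreover,
\[
\partial_{t'}H_g(t,t')=\int_t^{g^{-1}(t')}L_{12}(\tau,t')\,d\tau
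\]
has the sign of $t'-g(t)$, which gives the positivity.

Suppose $g$ is interior, and subtract the equations \eqref{inv} at two close points. The increments of $g$ and $g^{-1}$ have the same sign, and they appear with coefficients $L_{12}$ bounded away from zero. Hence both are bounded by a constant times the increment of $t$. The quadratic estimate now follows from the formula for $\partial_{t'}H_g$.
\end{proof}

A \emph{configuration} is a sequence $\bt=(t_i)_{i\in\Z}$ with $(t_i,t_{i+1})\in\Sigma$ for all $i$. Fix a Banach limit. For a bounded sequence $(a_i)$, let $\langle a_i\rangle$ be the Banach limit of $\frac1n\sum_{0\le i<n}a_i$. This mean is linear, positive and shift invariant. Set
\[
\rho(\bt)=\langle t_{i+1}-t_i\rangle,\qquad\A(\bt)=\langle L(t_i,t_{i+1})\rangle .
\]
By Lemma \ref{calibration}, all the orbits of an invariant curve $g$ have the same mean action $\A(g)$, and every configuration satisfies
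\begin{equation}\label{action}
\A(\bt)=\A(g)+c(g)\big(\rho(\bt)-\rho(g)\big)-\langle H_g(t_i,t_{i+1})\rangle .
\end{equation}

\begin{lemma}\label{compact}
Let $\gamma_n\to\gamma$ in $\B^2$. Let $g_n,h_n$ be nondecreasing maps which commute with $t\mapsto t+1$ and are generalized inverses of each other, the graph of $g_n$ lying in the strip of $\gamma_n$. Assume that
\[
\int_0^1\big|\det\big(\gamma_n',\gamma_n\circ g_n-\gamma_n\circ h_n\big)\big|\,dt\longrightarrow0 .
\]
Then, along a subsequence, $g_n\to g$ and $h_n\to g^{-1}$ uniformly, where $g$ is an invariant curve of $\gamma$. In particular, fluxes and rotation numbers converge.
\end{lemma}

\begin{proof}
By Helly's theorem, we may assume that $g_n\to g$ and $h_n\to h$ at continuity points. The limits are generalized inverses of each other, and $L_2(h(t),t)+L_1(t,g(t))=0$ almost everywhere. Since $L_{12}>0$, a jump of $h$ or of $g$ produces a positive jump of the corresponding term. These jumps cannot cancel, so $g$ and $h$ are continuous. Thus $g$ is an invariant curve, and the convergence is uniform by monotonicity.
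\end{proof}

\section{A criterion for complex Birkhoff attractors}\label{sec criterion}

\begin{definition}\label{balanced}
A table is \emph{balanced} if it has two invariant curves $g_1,g_2$, possibly equal, such that
\[
\rho(g_1)=\rho(g_2)\qquad\text{and}\qquad c(g_1)\le0\le c(g_2).
\]
We denote by $\mathcal U\subset\B^2$ the set of tables which are not balanced.
\end{definition}

\begin{lemma}\label{basic}
Let $\gamma$ be balanced, with curves $g_1,g_2$. Put $\omega(\gamma)=\rho(g_1)$ and $A(\gamma)=\A(g_1)$. Let $g$ be any invariant curve of rotation number $\omega(\gamma)$.
\begin{itemize}
\item[$(a)$] $A(\gamma)$ is the maximum of $\A$ over all configurations. Every maximizing configuration has $\rho(\bt)=\omega(\gamma)$ and $\langle H_g(t_i,t_{i+1})\rangle=0$. So $\omega(\gamma)$ and $A(\gamma)$ depend only on $\gamma$.
\item[$(b)$] The curve $g$ is interior, and its orbits are maximizing.
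\item[$(c)$] The set of balanced tables is closed in $\B^2$, and $\omega$ is continuous on it.
\item[$(d)$] If $\gamma\in\B^2_{\rm sym}$, then $\omega(\gamma)=1/4$, and $g$ has an orbit with $t_{i+2}=t_i+\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\omega=\omega(\gamma)$. By \eqref{action}, two curves with the same rotation number have the same mean action. Apply \eqref{action} to $g_1$ if $\rho(\bt)\ge\omega$, and to $g_2$ otherwise. We get $\A(\bt)\le A(\gamma)-\langle H_{g_j}(t_i,t_{i+1})\rangle$.

If $\bt$ is maximizing, then $\langle|t_{i+1}-g_j(t_i)|\rangle=0$. By uniform continuity, $\langle t_{i+n}-g_j^n(t_i)\rangle=0$ for each $n$. Hence $|n\rho(\bt)-n\omega|\le1$ for all $n$, and $\rho(\bt)=\omega$. Formula \eqref{action} for $g$ completes $(a)$.

The configuration $t_i=i/n$, with $n$ large, shows that $A(\gamma)>0$. A curve touching $\partial\Sigma$ has an orbit $(t,t,\dots)$ or $(t,t^*,t+1,\dots)$, whose mean action is zero. This proves $(b)$. Point $(c)$ follows from Lemma \ref{compact}.

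For $(d)$, take $O=0$ and let $(t,t')$ maximize $L$ on $\Sigma$. Every step of the periodic configuration $t,t',t+\frac12,t'+\frac12,\dots$ realizes $\max L$. So this configuration is maximizing, and $(a)$ applies.
\end{proof}

We shall often use $(a)$ in the following form. Suppose that a maximizing configuration is an orbit inside a minimal set $M$ of a circle homeomorphism $\tilde g$. The mean along this orbit is a $\tilde g$-invariant measure with support $M$. Therefore $g=\tilde g$ on $M$.

\begin{remark}
In particular, the graphs of $g_1$ and $g_2$ intersect. By the signs of their fluxes, one of them meets the zero section. So a table with an instability region containing the zero section belongs to $\mathcal U$.
\end{remark}

\begin{theorem}\label{criterion}
The set $\mathcal U$ is open in $\B^2$ and satisfies point $(b)$ of Theorem A.
\end{theorem}

\begin{proof}
Openness is Lemma \ref{basic}$(c)$. Consider any table, any origin and any $\lambda<1$, and view the lift of $\Lambda$ as a subset of $\Sigma$. The point $z^-(t)$ is $(t,G(t))$, where $G(t)=\max\{t':(t,t')\in\Lambda\}$. With $h=h^-$, Theorem \ref{known}$(b)$ and \eqref{law} give
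\begin{equation}\label{hG}
\lambda L_2(h(t),t)+L_1(t,G(t))=0 .
\end{equation}

Fix $\tau$ and let $t=G(\tau)$. The image of $(\tau,t)$ is a point $(t,t'')\in\Lambda$, so $t''\le G(t)$. Comparing \eqref{law} with \eqref{hG} gives $h(t)\le\tau$. Hence $G\le g$, where $g(\tau)=\sup\{t:h(t)\le\tau\}$ is a generalized inverse of $h$. It follows that
\[
\Delta:=\int_0^1\big(L_1(t,g(t))-L_1(t,G(t))\big)\,dt
\]
has a nonnegative integrand.

Integrating $dL$ over one period of the completed graph of $g$, we get
\[
\int_0^1L_2(h(t),t)\,dt=-\int_0^1L_1(t,g(t))\,dt=:c .
\]
Together with \eqref{hG}, this gives $\Delta=-(1-\lambda)c$. Therefore $c\le0$, and
\[
\int_0^1\big|L_2(h(t),t)+L_1(t,g(t))\big|\,dt\le C(1-\lambda).
\]
The constant $C$ is independent of the origin and locally uniform in the table. For $h^+$ the same argument applies, with minima in place of maxima and the inequalities between $G$ and $g$ reversed. It gives the same estimate, with $c\ge0$.

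Suppose that the statement fails at $\gamma$. Then there are tables $\gamma_n\to\gamma$, origins $O_n$ and parameters $\lambda_n\to1$ such that $\rho_n^+-\rho_n^-\to0$. By Lemma \ref{compact}, along a subsequence, $h_n^-\to g_1^{-1}$ and $h_n^+\to g_2^{-1}$, where $g_1,g_2$ are invariant curves of $\gamma$. They satisfy $c(g_1)\le0\le c(g_2)$ and $\rho(g_1)=\rho(g_2)$. So $\gamma\notin\mathcal U$.

The last assertion of Theorem A$(b)$ is Theorem \ref{known}$(c)$.
\end{proof}

\section{Fragility of balanced tables}

\begin{theorem}\label{density}
The set $\mathcal U$ satisfies point $(a)$ of Theorem A.
\end{theorem}

Smooth tables are dense in $\B^k$, and likewise in the symmetric class. So it is enough to treat $k=\infty$. Throughout this section we suppose, for a contradiction, that $\mathcal V$ is a nonempty open subset of $\B^\infty$, or of $\B^\infty_{\rm sym}$, consisting of balanced tables. After a translation, and shrinking $\mathcal V$, we take $O=0$.

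\subsection{Reduction to minimal curves}\label{reduction}

\begin{proposition}\label{minimal}
If $\gamma\in\mathcal V$, every invariant curve of rotation number $\omega(\gamma)$ is a minimal homeomorphism of $\SS$.
\end{proposition}

\begin{proof}
Let $g$ be such a curve. Let $\phi\le0$ be a smooth function on $\SS$, taken $\frac12$-periodic in the symmetric case. For small $\eps>0$, the table $\gamma_\eps=(1+\eps\phi)\gamma$ belongs to $\mathcal V$. Let $L^\eps$ be its generating function, and let $g_\eps$ be any of its curves of rotation number $\omega(\gamma_\eps)$.

By Lemmas \ref{compact} and \ref{basic}, all limits of $g_\eps$ as $\eps\to0$ are curves of $\gamma$ of rotation number $\omega(\gamma)$. These form a compact family of interior curves. So, for small $\eps$, the orbits of $g$ and of $g_\eps$ are configurations for both tables. By \eqref{wpos}, along an orbit of $g_\eps$ we also have $L(t_{i-1},t_i)+L(t_i,t_{i+1})\ge2c_0$, with a fixed $c_0>0$. Expanding $L^\eps(t,t')=(1+\eps\phi(t))(1+\eps\phi(t'))L(t,t')$, we obtain along such an orbit
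\begin{equation}\label{shrink}
L^\eps(t_i,t_{i+1})\le L(t_i,t_{i+1})-c_0\eps|\phi(t_i)|+r_{i+1}-r_i,\qquad r_i=\eps\phi(t_i)L(t_{i-1},t_i).
\end{equation}
We draw two consequences.

\smallskip
\emph{$(i)$ Suppose that $\phi$ vanishes on some minimal set of $g$. Then $\omega(\gamma_\eps)=\omega(\gamma)$. The minimal sets of $g_\eps$ are exactly the minimal sets of $g$ on which $\phi$ vanishes, and $g_\eps=g$ on them.}

Indeed, an orbit in a minimal set of $g$ on which $\phi=0$ shows that $A(\gamma_\eps)\ge A(\gamma)$. An orbit $\bt$ in a minimal set of $g_\eps$ gives, by \eqref{shrink},
\[
A(\gamma_\eps)\le\A(\bt)-c_0\eps\langle|\phi(t_i)|\rangle\le A(\gamma).
\]
So equality holds throughout, and $\phi$ vanishes on the second minimal set. Both orbits are maximizing for both tables, and Lemma \ref{basic} gives the claim.

\smallskip
\emph{$(ii)$ Let $(s_i)$ be an orbit of $g$ on which $\phi$ vanishes. Let $(t_i)$ be an orbit of $g_\eps$ with $t_i-s_i\to0$ as $|i|\to\infty$. Then $\phi(t_0)=0$.}

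Indeed, sum over $-n\le i<n$ and apply Lemma \ref{calibration}, first to $g$ and then to $g_\eps$:
\[
\sum L(t_i,t_{i+1})\le\sum L(s_i,s_{i+1})+o(1)=\sum L^\eps(s_i,s_{i+1})+o(1)\le\sum L^\eps(t_i,t_{i+1})+o(1).
\]
Since $r_{\pm n}\to0$, inequality \eqref{shrink} forces $\phi(t_0)=0$.

\smallskip
Suppose now that $g$ has a minimal Cantor set $M$. Choose $\phi$ with zero set $M$. By $(i)$, $g_\eps=g$ on $M$. The $g_\eps$-orbit of a point in a gap of $M$ is then asymptotic, in both time directions, to the orbit of an endpoint of the gap. This contradicts $(ii)$.

It remains to exclude $\omega(\gamma)=p/q$. Let $M$ be a periodic orbit of $g$; in the symmetric case, take the one of Lemma \ref{basic}$(d)$. Choose $\phi$ with zero set $M$ and replace $\gamma$ by $\gamma_\eps$. By $(i)$, every curve $g$ of rotation number $p/q$ now has $M$ as its only periodic orbit. The gaps of $M$ are permuted cyclically, so $g^q(t)-t-p$ has a constant sign outside $M$. We call it the sign of $g$.

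Fix a gap $J\subset\R$ of $M$. For each sign that occurs, choose a curve with this sign and one of its orbits starting in $J$. Let $Z\subset\SS$ be the union of $M$ and of these orbits, together with their translates by $\frac12$ in the symmetric case. The set $Z$ is closed and countable. Perturb again, with a function $\phi$ whose zero set is $Z$.

By $(i)$, $M$ is the only periodic orbit of $g_\eps$, so $g_\eps$ has a sign. Along some sequence $\eps\to0$ this sign is constant, and $g_\eps$ converges to a curve of $\gamma$, necessarily with the same sign. Let $(s_i)$ be the orbit chosen for this sign. The $g_\eps$-orbit of any $t_0\in J\setminus Z$ is asymptotic to $(s_i)$ in both time directions. This contradicts $(ii)$.
\end{proof}

By Lemma \ref{basic}$(d)$, this already settles the symmetric case. In the general case, $\omega$ is continuous and irrational on $\mathcal V$, hence locally constant.

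Fix $\gamma\in\mathcal V$, write $\omega=\omega(\gamma)$, and let $g$ be a curve of $\gamma$ with rotation number $\omega$. It is the only one, because it is minimal. By Lemma \ref{basic}$(c)$ and the density of smooth tables, there is a finite $k\ge2$ such that
\begin{equation}\label{H}
\text{every $C^k$ table $\beta$ which is $C^k$-close enough to $\gamma$ is balanced, with $\omega(\beta)=\omega$.}
\end{equation}

\begin{lemma}\label{closing}
Let $\beta$ be as in \eqref{H}, and let $\tilde g$ be a curve of $\beta$ of rotation number $\omega$. Let $p/q$ be a convergent of $\omega$ with $q$ large, and put $\delta=p-q\omega$. There is a periodic configuration $\bt$ such that
\[
\rho(\bt)=p/q,\qquad|t_{i+1}-\tilde g(t_i)|\le|\delta|,\qquad\langle|t_{i+1}-\tilde g(t_i)|^2\rangle=\delta^2/q .
\]
Moreover, $c(\tilde g)=0$.
\end{lemma}

\begin{proof}
The function $\tilde g^q(t)-t$ has mean $q\omega$ for an invariant measure, so it takes this value at some $t$. Repeat periodically the sequence $t,\tilde g(t),\dots,\tilde g^{q-1}(t),t+p$. This is the required configuration. By \eqref{action} and Lemmas \ref{calibration} and \ref{basic}, it gives $c(\tilde g)\delta\le C\delta^2$. Since $\delta$ tends to $0$ with alternating signs, $c(\tilde g)=0$.
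\end{proof}

The set of points near which $g$ is $C^\infty$ is open. It is forward invariant, by \eqref{inv} and because $g$ is bi-Lipschitz. By minimality, either $g$ is a $C^\infty$ diffeomorphism, or $g$ is $C^\infty$ on no interval. We exclude the two cases in turn.

\subsection{Smooth curves}\label{smooth}

\begin{proposition}\label{not smooth}
The curve $g$ is not a $C^\infty$ diffeomorphism.
\end{proposition}

\begin{proof}
Suppose it is. Write $f_\pm=f\circ g^{\pm1}$ for a function $f$ on $\SS$. We keep $g$ fixed and vary the parametrized table. Consider the quadratic maps
\[
Q(\beta)=\det(\beta',\beta_+-\beta_-),\qquad\mathsf c(\beta)=-\int_\SS\det(\beta',\beta_+)\,dt .
\]
An integration by parts and a change of variable show that $Q$ maps $C^k(\SS,\R^2)$ into the space $Y$ of $C^{k-1}$ functions with zero mean. If $\beta$ is close to $\gamma$ and $Q(\beta)=0$, then $g$ is an invariant curve of $\beta$, with flux $\mathsf c(\beta)$. So $\mathsf c(\beta)=0$, by Lemma \ref{closing}.

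\smallskip
\emph{Step 1: $D=DQ(\gamma)$ is onto $Y$.} Write $\gamma_+-\gamma_-=\kappa\gamma'$ with $\kappa>0$, and put $n=\gamma/\det(\gamma,\gamma')$. Then
\[
B\phi:=D(\phi n)=\kappa\phi'+a_0\phi+a_1\phi_++a_2\phi_-
\]
with smooth coefficients. So $B\colon C^j\to C^{j-1}$ is Fredholm for every $j\ge1$. Also, a distribution $\theta$ is smooth whenever $B^*\theta$ is smooth, by gaining one derivative at a time. Thus $D$ has closed range, and the annihilator of this range consists of smooth functions.

Put $b(t)=L_{12}(t,g(t))>0$. Differentiating $\gamma_+-\gamma_-=\kappa\gamma'$ gives $bg'+b_-(g^{-1})'=\kappa\det(\gamma',\gamma'')$. Using this, we find
\begin{equation}\label{tangential}
D(\xi\gamma')=\zeta-(g^{-1})'\zeta_-,\qquad\text{where }\zeta=b(\xi_+-g'\xi).
\end{equation}
Let $\theta$ annihilate the range of $D$, and put $\nu=b(\theta-\theta_+)$. By \eqref{tangential}, $\int\nu(\xi_+-g'\xi)\,dt=0$ for all $\xi$. That is, $(\nu/g')_-=\nu g'$, so the zero set of $\nu$ is invariant. It is nonempty, since $\nu\ge0$ at a maximum of $\theta$ and $\nu\le0$ at a minimum. By minimality $\nu=0$, and then $\theta$ is constant. Hence $D$ is onto $Y$.

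Adding finitely many smooth vector fields to the fields $\phi n$, we obtain a right inverse $R$ of $D$. It is bounded from the zero-mean functions of $C^{j-1}$ to $C^j$, for every $j\ge1$.

\smallskip
\emph{Step 2: the second variation.} By Step 1, $Q^{-1}(0)$ is a Banach manifold near $\gamma$, with tangent space $\ker D$. Since $\mathsf c$ vanishes on it, $D\mathsf c(\gamma)=\theta\circ D$ for some distribution $\theta$. As $B^*\theta$ is smooth, so is $\theta$. Consider the quadratic form
\[
\mathcal Q(V)=\int\theta\,Q(V)\,dt-\mathsf c(V).
\]
By the choice of $\theta$, $\mathcal Q(\gamma+V)=\mathcal Q(V)$. So $\mathcal Q$ vanishes on $Q^{-1}(0)-\gamma$ near $0$, and therefore on $\ker D$.

Changing variable in the term containing $V_-$ and integrating by parts, we get
\[
\mathcal Q(V)=\int\mu\det(V',V_+)\,dt+O(\|V\|_{C^0}^2),\qquad\mu=1+\theta-\theta_+ .
\]
For smooth $\xi$, let $V=\xi\gamma'+V_1$ with $V_1=-RD(\xi\gamma')$. Then $V\in\ker D$, and $\|V_1\|_{C^1}\le C\|\xi\|_{C^0}$ by \eqref{tangential}. One more integration by parts gives
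\begin{equation}\label{second}
0=\mathcal Q(V)=\int\mu\,b\,\xi'\xi_+\,dt+O(\|\xi\|_{C^0}^2).
\end{equation}

At a maximum of $\theta$ we have $\mu\ge1$. Choose an interval $J$ on which $\mu>0$, so small that $J$, $g(J)$ and $g^2(J)$ are disjoint. Let $\chi\not\equiv0$ be smooth and supported in $J$. Define $\xi$, supported in $J\cup g(J)$, by
\[
\xi=\chi\sin(2\pi lt)\quad\text{and}\quad\xi_+=\chi\cos(2\pi lt)\qquad\text{on }J .
\]
As $l\to\infty$, the integral in \eqref{second} tends to $+\infty$ while $\|\xi\|_{C^0}$ stays bounded. This is a contradiction.
\end{proof}

\subsection{Nowhere smooth curves}\label{rough}

From now on, $g$ is $C^\infty$ on no interval. Let $z(t)=(t,g(t))$ parametrize its graph $\Gamma$. For $z\in\mathrm{int}\,\Sigma$, define $x_j(z)$ by $\hat T^j(z)=(x_j(z),x_{j+1}(z))$. Put
\[
w=L(x_{-1},x_0)+L(x_0,x_1),\qquad w_j=w\circ\hat T^j .
\]
All these functions are smooth, and $w_j>0$ by \eqref{wpos}.

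The differentials $dx_j$ are pairwise independent along $\Gamma$. Indeed, since $g$ is bi-Lipschitz, a limit $e$ of secant directions of $\Gamma$ at $z$ satisfies $dx_j(e)>0$ for all $j$. Complete $e$ to a basis $(e,e')$. As $\hat T$ preserves orientation, $dx_j\wedge dx_{j+1}(e,e')$ has a sign independent of $j$. So the ratios $dx_j(e')/dx_j(e)$ are strictly monotone in $j$.

The next lemma is the heart of the proof.

\begin{lemma}\label{web}
Let $N\ge2$, $m=N+2$ and $I=[t_-,t_+]$. Let $G$ be a $C^N$ function near the arc $z(I)$ which vanishes near its two endpoints. Then there are $\phi_1,\dots,\phi_m\in C^{N-1}(\R)$, with $\phi_j=0$ outside $g^j(I)$, such that
\[
G-\sum_{j=1}^mw_j\,\phi_j\circ x_j
\]
vanishes on $z(I)$ together with its derivatives of order at most $N-1$.
\end{lemma}

\begin{proof}
\emph{Step 1: jets.} Let $y=(y_0,\dots,y_N)$ with $y_a\in\R^m$, and write $\bar y=(y_0,\dots,y_{N-1})$. For $z$ near the arc and $n\le N$, let $\Pi_n(z)y$ be the $n$-th differential at $z$ of $\sum w_j\,\phi_j\circ x_j$, where the $\phi_j$ are any functions with $\phi_j^{(a)}(x_j(z))=y_{a,j}$. It is linear in $y$ and smooth in $z$, and
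\[
\Pi_n(z)y=S_n(z)y_n+(\text{terms in }y_0,\dots,y_{n-1}),\qquad S_n(z)c=\sum_jw_jc_j\,(dx_j)^{\otimes n}.
\]
A nonzero binary form of degree $n$ vanishes on at most $n$ lines. So $S_n$ is onto the symmetric $n$-linear forms.

For $e\in\R^2$, let $\Delta_e(z)$ be the diagonal matrix with entries $dx_j(e)$. For $n<N$, the map $\Pi_n$ depends only on $\bar y$, and the chain rule gives
\begin{equation}\label{chain}
(\partial_e\Pi_n)\bar y+\Pi_n(\Delta_ey_1,\dots,\Delta_ey_N)=(\Pi_{n+1}y)(e,\cdot).
\end{equation}

We claim that, for $1\le a\le N$,
\begin{equation}\label{span}
\text{the vectors $\Delta_ec$, with $e\in\R^2$ and $c\in\ker S_a$, span }\ker S_{a-1}.
\end{equation}
They belong to $\ker S_{a-1}$, by contraction with $e$. Let $(l_j)$ be orthogonal to all of them, and write $dx_j=(X_j,Y_j)$. Taking for $e$ the two basis vectors, we find binary forms $P_1,P_2$ of degree $a$ such that
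\[
l_jX_j=w_jP_1(X_j,Y_j),\qquad l_jY_j=w_jP_2(X_j,Y_j).
\]
The form $YP_1-XP_2$ has degree $a+1<m$ and vanishes on $m$ lines, so it is zero. Thus $P_1=XP$ and $P_2=YP$ for a form $P$ of degree $a-1$, and $l_j=w_jP(X_j,Y_j)$. This means that $(l_j)$ is orthogonal to $\ker S_{a-1}$, which proves \eqref{span}.

For $0\le a\le N$, put
\[
K_a(z)=\{\bar y:\ \Pi_n(z)\bar y=0\text{ for all }n<N,\quad y_0=\dots=y_{a-1}=0\}.
\]
By the triangular form of the $\Pi_n$, these are smooth vector bundles, and $K_N=0$. For $a<N$, the map $\bar y\mapsto y_a$ sends $K_a$ onto $\ker S_a$, with kernel $K_{a+1}$.

\smallskip
\emph{Step 2: a control system.} The kernel of $S_N$ is a line. Let $\sigma(z)$ be a smooth generator of it, and let $S_N^{-1}$ be a smooth right inverse of $S_N$. For a control $v\in L^\infty(I)$, solve along $z=z(t)$ the linear system
\begin{equation}\label{control}
\dot y_a=\Delta_{\dot z}\,y_{a+1}\quad(a<N),\qquad y_N=S_N^{-1}\big(D^NG-\Pi_N(\bar y,0)\big)+v\sigma,\qquad\bar y(t_-)=0 .
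\end{equation}
The errors $E_n=\Pi_ny-D^nG$ satisfy $E_N=0$. By \eqref{chain}, they also satisfy $\dot E_n=E_{n+1}(\dot z,\cdot)$ and $E_n(t_-)=0$ for $n<N$. So they all vanish. In particular, $\bar y(t_+)\in K_0(z(t_+))$.

Since $g^j$ is bi-Lipschitz, the formula $\phi_j(g^j(t))=y_{0,j}(t)$ defines a $C^{N-1}$ function on $g^j(I)$, with $\phi_j^{(a)}(g^j(t))=y_{a,j}(t)$ for $a<N$. If $\bar y(t_+)=0$, these functions extend by zero and prove the lemma. By linearity, it remains to show that, when $G=0$, the values $\bar y(t_+)$ fill the whole space $K_0(z(t_+))$.

\smallskip
\emph{Step 3: the adjoint equation.} For $G=0$, the system has the form
\[
\dot{\bar y}=\mathsf A_{\dot z}(z)\bar y+v\,\mathsf b_{\dot z}(z),\qquad\mathsf b_e=(0,\dots,0,\Delta_e\sigma),
\]
where $\mathsf A_e$ and $\mathsf b_e$ are smooth in $z$ and linear in $e$. Let the covector $\ell(t_+)$ annihilate all the reachable values $\bar y(t_+)$, and extend it by $\dot\ell=-\ell\,\mathsf A_{\dot z}$. Then $\int_Iv\,\ell\,\mathsf b_{\dot z}\,dt=0$ for all $v$, so $\ell\,\mathsf b_{\dot z}=0$ almost everywhere. We must show that $\ell$ annihilates $K_0$.

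The roughness of $g$ enters through the following observation.
\begin{quote}
$(*)$ Let $P_e(z)$ be smooth in $z$ and linear in $e$. If $\ell P_{\dot z}=0$ almost everywhere on $I$, then $\ell P_e=0$ on $I$ for every $e$.
\end{quote}
Indeed, $\dot z=(1,g')$. Suppose that $\ell P_{(0,1)}\ne0$ at some point. Nearby, $g'=-\ell P_{(1,0)}/\ell P_{(0,1)}$. Together with the equation for $\ell$, this makes $(g,\ell)$ a Lipschitz solution of a smooth ordinary differential equation. Then $g$ is $C^\infty$ on an interval, which is excluded. So $\ell P_{(0,1)}\equiv0$, and consequently $\ell P_{(1,0)}\equiv0$.

By $(*)$, $\ell\,\mathsf b_e=0$ for all $e$. By \eqref{span} with $a=N$, $\ell$ annihilates $K_{N-1}$.

Assume now that $\ell$ annihilates $K_a$ on $I$, where $1\le a<N$. Let $P$ be a smooth section of $K_a$. Differentiating $\ell P(z(t))=0$ and using $(*)$, we see that $\ell$ annihilates
\[
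P'_e:=\mathsf A_eP-\partial_eP\qquad\text{for every }e .
\]
Differentiate the identity $\Pi_nP=0$ in the direction $e$ and compare with \eqref{chain}. This gives $\Pi_nP'_e=0$ for $n<N$; for $n=N-1$ we use the choice of $y_N$ in \eqref{control}. The components of $P'_e$ of index less than $a-1$ vanish, and its component of index $a-1$ is $\Delta_eP_a$. By \eqref{span}, the vectors $P'_e$ together with $K_a$ span $K_{a-1}$. So $\ell$ annihilates $K_{a-1}$, and by induction it annihilates $K_0$.
\end{proof}

The first-order change of $L$ under $\gamma\mapsto(1+\phi)\gamma$ is
\[
D_\phi(t,t')=(\phi(t)+\phi(t'))L(t,t').
\]
In what follows, functions defined near $\Gamma$ are invariant under $(t,t')\mapsto(t+1,t'+1)$.

\begin{proposition}\label{cohom}
Let $N\ge2$ and let $G$ be of class $C^N$ near $\Gamma$. There are $\phi\in C^{N-1}(\SS)$ and a $C^{N-1}$ function $W$ near $\Gamma$ such that
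\[
D_\phi-G-(W\circ\hat T-W)
\]
vanishes on $\Gamma$ together with its derivatives of order at most $N-1$.
\end{proposition}

\begin{proof}
By a partition of unity, we may assume that $G$ is supported over the interior of an interval $I$ of length less than $1$. Regard the functions $\phi_j$ of Lemma \ref{web} as functions on $\SS$, and put $\phi=\sum\phi_j$. Then $G$ agrees with $\sum_j(w\,\phi_j\circ x_0)\circ\hat T^j$ to order $N-1$ along the whole of $\Gamma$. This sum differs from $w\,\phi\circ x_0$ by a coboundary. Finally,
\[
D_\phi=w\,\phi\circ x_0+W_0\circ\hat T-W_0,\qquad W_0=\phi(x_0)L(x_{-1},x_0).\qedhere
\]
\end{proof}

We now build tables whose action imitates a shift of the flux, up to an error of order four.

\begin{proof}[End of the proof of Theorem \ref{density}]
For a sequence $\bt$, write $z_i=(t_i,t_{i+1})$ and $d_i=|t_{i+1}-g(t_i)|$. Fix a small $d_*>0$, and let $\mathcal X$ be the set of sequences with $d_i\le d_*$ for all $i$. All the estimates below are uniform on $\mathcal X$.

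Apply Proposition \ref{cohom} to $G=t'-t$. We obtain $\phi_1$ and $W$, of class $C^{k+6}$, such that
\begin{equation}\label{first}
D_{\phi_1}(z_i)=t_{i+1}-t_i+W(\hat Tz_i)-W(z_i)+O(d_i^2).
\end{equation}
Put $e_i=L_2(z_{i-1})+L_1(z_i)$. The points $\hat Tz_{i-1}$ and $z_i$ have the same first coordinate, and $e_i=L_1(z_i)-L_1(\hat Tz_{i-1})$. Hence
\begin{equation}\label{xi}
W(z_i)-W(\hat Tz_{i-1})=e_i\,\xi_i,\qquad\xi_i=\xi(t_{i-1},t_i,t_{i+1}).
\end{equation}
Here $\xi$ is the ratio of the averages of $\partial_{t'}W$ and of $L_{12}$ on the segment joining the two points, so it is of class $C^{k+5}$.

For functions $\phi_2,\phi_3$ still to be chosen and for small $\eta\in\R$, define
\[
\gamma_\eta=(1+\eta\phi_1+\eta^2\phi_2+\eta^3\phi_3)\gamma,\qquad t_i^\eta=t_i+\eta\xi_i .
\]
Let $L^\eta$ and $\A^\eta$ be the generating function and the mean action of $\gamma_\eta$. Taylor's formula gives
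\begin{align*}
L^\eta(t_i^\eta,t_{i+1}^\eta)=L(z_i)&+\eta\big[D_{\phi_1}(z_i)+L_1(z_i)\xi_i+L_2(z_i)\xi_{i+1}\big]\\
&+\eta^2\big[D_{\phi_2}(z_i)+R_2\big]+\eta^3\big[D_{\phi_3}(z_i)+R_3\big]+O(\eta^4).
\end{align*}
The terms $R_2$ and $R_3$ are functions of $(t_{i-1},\dots,t_{i+2})$. The first depends only on $\phi_1$ and $\xi$, and the second only on $\phi_1$, $\phi_2$ and $\xi$.

The mean of the first bracket is $\langle D_{\phi_1}(z_i)+e_i\xi_i\rangle$. By \eqref{first} and \eqref{xi}, it equals $\rho(\bt)+O(\langle d_i^2\rangle)$.

The function $R_2$ is $C^{k+5}$. Apply Proposition \ref{cohom} to $G=-R_2(x_{-1},x_0,x_1,x_2)$, and call $\phi_2\in C^{k+4}$ the resulting function. Along orbits of $g$, the second bracket is then the coboundary of a Lipschitz function. So on $\mathcal X$ its mean is $O(\langle d_i\rangle)$. Now $R_3$ is $C^{k+3}$, and we choose $\phi_3\in C^{k+2}$ in the same way. We obtain
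\[
\A^\eta(\bt^\eta)=\A(\bt)+\eta\rho(\bt)+O\big(|\eta|\langle d_i^2\rangle+\eta^2\langle d_i\rangle+\eta^4\big).
\]

Since $c(g)=0$, formula \eqref{action} reads $\A(\bt)=A(\gamma)-\langle H_g(z_i)\rangle$, and $H_g(z_i)$ is comparable to $d_i^2$. Also, $\eta^2d_i\le\eps d_i^2+\eta^4/\eps$ for every $\eps>0$. Hence there is $C>0$ such that, for small $\eta$ and all $\bt\in\mathcal X$,
\begin{equation}\label{sandwich}
-C\langle d_i^2\rangle-C\eta^4\le\A^\eta(\bt^\eta)-A(\gamma)-\eta\rho(\bt)\le C\eta^4 .
\end{equation}

By \eqref{H}, the table $\gamma_\eta$ is balanced and has a curve $g_\eta$ of rotation number $\omega$. By Lemma \ref{compact} and the uniqueness of $g$, we have $g_\eta\to g$ uniformly as $\eta\to0$. By the contraction principle in the supremum norm, an orbit of $g_\eta$ is therefore of the form $\bt^\eta$, with $\bt\in\mathcal X$ and $\rho(\bt)=\omega$. The upper bound in \eqref{sandwich} gives
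\[
A(\gamma_\eta)\le A(\gamma)+\eta\omega+C\eta^4 .
\]
Next, apply the lower bound to the periodic configuration given by Lemma \ref{closing} for $g$. As $A(\gamma_\eta)$ is the maximum of $\A^\eta$, we get
\[
A(\gamma_\eta)\ge A(\gamma)+\eta\,\frac pq-C\,\frac{\delta^2}q-C\eta^4,\qquad\delta=p-q\omega .
\]
Thus $\eta\delta/q\le C\delta^2/q+2C\eta^4$. Take $\eta=2C\delta$. Since $0<|\delta|<1/q$, this yields
\[
1\le32\,C^4q\,\delta^2\le32\,C^4/q ,
\]
which is false for large $q$. So $\mathcal V$ does not exist. This proves Theorem \ref{density}, and with it Theorem A.
\end{proof}

\section{Simple Birkhoff attractors under mild dissipation}\label{examples}

Theorem B follows from the next two propositions.

\begin{proposition}
For every $\omega>1/4$ close enough to $1/4$, there is a real-analytic strongly convex table for which $t\mapsto t+\omega$ is an interior invariant curve of zero flux. This table is not centrally symmetric.
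\end{proposition}

\begin{proof}
Identify $\R^2$ with $\mathbb C$ and put $\alpha=2\pi\omega$. We look for
\[
\gamma(t)=\sum_na_ne^{2\pi int},\qquad n\in\{-2,1,4,7,\dots\},
\]
with real coefficients, $a_1=1$, and $a_{-2}=\beta$ a small parameter. Equation \eqref{inv} for $g(t)=t+\omega$ says that
\[
\sum_{n-m=j}a_ma_n\,(m\sin n\alpha-n\sin m\alpha)=0\qquad\text{for }j=3,6,9,\dots
\]
Let $q_j$ be the sum of the terms with $m,n\ne1$, and let $\delta_{j3}$ be the Kronecker symbol. The equations become
\[
\big((1+j)\sin\alpha-\sin((1+j)\alpha)\big)\,a_{1+j}=\beta(\sin2\alpha-2\sin\alpha)\,\delta_{j3}+q_j .
\]
If $\sin\alpha\ge3/4$, the coefficient on the left is at least $(1+j)/2$. For the norm $\|a\|=\sum_{n\ne1}|n|e^{|n|}|a_n|$, the quadratic map $a\mapsto(q_j)$ is bounded, uniformly in $\alpha$, into the space with norm $\sum e^j|q_j|$. So the contraction principle gives, for small $\beta$, a solution depending continuously on $\beta$. It equals the solution of the linear part up to $O(\beta^2)$. The corresponding curve is analytic and $C^2$-close to the unit circle.

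As $(\alpha,\beta)\to(\pi/2,0)$, we have $a_4=(-\frac12+o(1))\beta$. The flux is therefore
\[
2\pi\sum_nna_n^2\cos n\alpha=2\pi\big(\cos\alpha+(3+o(1))\beta^2\big).
\]
For $\alpha$ slightly larger than $\pi/2$, it is negative at $\beta=0$ and positive at $\beta=|\cos\alpha|^{1/2}$. So it vanishes for some $\beta$. The resulting table is balanced with $\omega(\gamma)\ne1/4$. By Lemma \ref{basic}$(d)$, it is not centrally symmetric.
\end{proof}

\begin{proposition}
Let $\gamma\in\B^\infty$ have an interior invariant curve $t\mapsto t+\omega$ of zero flux, with $\omega$ Diophantine. Then, for every origin and all $\lambda<1$ close enough to $1$, the Birkhoff attractor of $T_\lambda$ is a Lipschitz graph.
\end{proposition}

\begin{proof}
Put $\eps=1-\lambda$. For a map $v$ with $v-\mathrm{id}$ periodic and for $\nu\in\R$, write $v_\pm=v(\cdot\pm\nu)$ and set
\[
\mathcal E=v'\big(\lambda L_2(v_-,v)+L_1(v,v_+)\big),\qquad c=-\int_0^1v'L_1(v,v_+)\,d\theta .
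\]
Integrating $\frac d{d\theta}L(v,v_+)$ over a period shows that $\int_0^1\mathcal E\,d\theta=-\eps c$.

We construct polynomials $v=\mathrm{id}+\sum\eps^nv_n$ and $\nu=\omega+\sum\eps^n\nu_n$, with smooth periodic $v_n$, for which $\mathcal E$ and $c$ are $O(\eps^6)$. Suppose that $\mathcal E=\eps^ne+O(\eps^{n+1})$ and $c=\eps^nc_n+O(\eps^{n+1})$. This holds for $n=1$ with $(v,\nu)=(\mathrm{id},\omega)$. The identity above gives $\int e=0$. Put $b(\theta)=L_{12}(\theta,\theta+\omega)$. Adding $\eps^n(v_n,\nu_n)$ to $(v,\nu)$ changes $e$ and $c_n$ into
\[
e+\zeta-\zeta(\cdot-\omega)\quad\text{and}\quad c_n-\int\zeta,\qquad\text{where }\zeta=b\,\big(v_n(\cdot+\omega)-v_n+\nu_n\big).
\]
Since $\omega$ is Diophantine, there is a smooth $\zeta$ for which both expressions vanish. We then take $\nu_n=\int\zeta/b$ and solve the last equation for $v_n$. This completes the induction.

Now use the area-preserving coordinates $(\theta,r)$ defined by
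\[
(t,s)=\big(v(\theta),\,-L_1(v(\theta),v_+(\theta))+r/v'(\theta)\big).
\]
In these coordinates, $T_\lambda=(\Theta,R)$ has Jacobian $\lambda$ and is $C^2$-bounded near $r=0$, uniformly in $\eps$. Moreover, $\Theta(\theta,0)=\theta+\nu$, and $R(\cdot,0)=O(\eps^6)$ in the $C^1$ norm. On the strip $|r|\le\eps^4$ we thus have
\[
|R|\le\lambda\eps^4+O(\eps^6),\qquad DT_\lambda=\begin{pmatrix}1+O(\eps^4)&O(1)\\O(\eps^4)&\lambda+O(\eps^4)\end{pmatrix}.
\]
For small $\eps$, the strip is mapped into itself. A slope of size at most $\eps^2$ is sent to a slope of size at most $\eps^2(1-\eps+O(\eps^2))\le\eps^2$. So the graph transform preserves the compact convex set of $\eps^2$-Lipschitz graphs in the strip, and Schauder's theorem provides an invariant one. By Theorem \ref{known}$(a)$, this graph contains $\Lambda$. No proper subset of it separates the annulus, so it equals $\Lambda$.
\end{proof}

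\begin{thebibliography}{99}

\bibitem{AT} P.~Albers and S.~Tabachnikov. Introducing symplectic billiards. \emph{Adv. Math.}, 333:822--867, 2018.

\bibitem{BBFN} L.~Baracco, O.~Bernardi, A.~Florio, and A.~Nardi. Birkhoff attractors for dissipative symplectic billiards. arXiv:2509.13086, 2025.

\bibitem{BBG} L.~Baracco, O.~Bernardi, and J.~P. Gaiv\~ao. Generic properties of planar symplectic billiards. arXiv:2607.21223, 2026.

\bibitem{BFL} O.~Bernardi, A.~Florio, and M.~Leguil. Birkhoff attractors of dissipative billiards. \emph{Ergodic Theory Dynam. Systems}, 2024. doi:10.1017/etds.2024.68.

\bibitem{Bir} G.~D. Birkhoff. Sur quelques courbes ferm\'ees remarquables. \emph{Bull. Soc. Math. France}, 60:1--26, 1932.

\bibitem{CCL} R.~Calleja, A.~Celletti, and R.~de~la Llave. A KAM theory for conformally symplectic systems: efficient algorithms and their validation. \emph{J. Differential Equations}, 255:978--1049, 2013.

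\bibitem{Cha} M.~Charpentier. Sur quelques propri\'et\'es des courbes de M.~Birkhoff. \emph{Bull. Soc. Math. France}, 62:193--224, 1934.

\bibitem{DST} J.~Du, X.~Su, and P.~Thieullen. $C^2$-generic Aubry sets for twist maps. arXiv:2612.20138, 2026.

\bibitem{LC} P.~Le~Calvez. Propri\'et\'es des attracteurs de Birkhoff. \emph{Ergodic Theory Dynam. Systems}, 8(2):241--310, 1988.

\bibitem{LM} M.~Levi and J.~Moser. A Lagrangian proof of the invariant curve theorem for twist mappings. \emph{Proc. Sympos. Pure Math.}, 69:733--746, 2001.

\bibitem{Mane} R.~Ma\~n\'e. Generic properties and problems of minimizing measures of Lagrangian systems. \emph{Nonlinearity}, 9:273--310, 1996.

\bibitem{Mas} J.~E. Massetti. Attractive invariant circles \`a la Chenciner. arXiv:2306.13476, 2023.

\bibitem{Mather} J.~N. Mather. Destruction of invariant circles. \emph{Ergodic Theory Dynam. Systems}, 8$^*$:199--214, 1988.

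\bibitem{PPS} A.~Passeggi, R.~Potrie, and M.~Sambarino. Rotation intervals and entropy on attracting annular continua. \emph{Geom. Topol.}, 22(4):2145--2186, 2018.

\bibitem{PP} J.~V. Pereira and L.~Pirio. An invitation to web geometry. arXiv:1107.0595, 2011.

\end{thebibliography}
\end{document}
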